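# Short proofs of the spectral Sidorenko theorem and of sharp edge-spectral supersaturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lin, Liu and Zhang proved that Sidorenko's inequality is equivalent to a spectral strengthening. They also determined asymptotically the minimum number of copies of $K_{t,t}$ and of $C_{2t}$ in an $m$-edge graph whose spectral radius exceeds that of a split graph. We give short, self-contained proofs of these results. The key observation is that if $\lambda\ge\sqrt m$ and the Perron vector has one large entry, then every entry is either almost maximal or negligible. The argument also gives a power-saving error term, and the sharp constant for every connected regular Sidorenko graph of degree at least two.

## 1. Introduction

Graphs are finite and simple. A graph $G$ has $|G|$ vertices, $e(G)$ edges, adjacency matrix $A$ and spectral radius $\lambda(G)$. We put $M(G)=2e(G)$. A *Perron vector* is a nonnegative unit eigenvector for $\lambda(G)$. One exists even if $G$ is disconnected.

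We write $\hom(H,G)$ and $\operatorname{inj}(H,G)$ for the numbers of homomorphisms and of injective homomorphisms from $H$ to $G$. The number of copies of $H$ in $G$ is $\#H(G)=\operatorname{inj}(H,G)/|\operatorname{Aut}H|$.

Write $m-\binom k2=kq+s$ with $q\ge0$ and $0\le s<k$. The *split graph* $S_{k,m}$ consists of a $k$-clique, $q$ vertices joined to the whole clique, and one vertex joined to $s$ vertices of the clique. It has $m$ edges. When we say that a graph is $S_{k,m}$, we ignore isolated vertices.

### Known results

The main results of Li, Lin, Liu and Zhang [1] are the following.

**Theorem 1** ([1, Theorem 1.1]). *Let $H$ be a bipartite graph with $v$ vertices and $e\ge v$ edges. The following statements, each taken over all graphs $G$ with at least one edge, are equivalent:*

- (i) $\hom(H,G)\ge M(G)^e\,|G|^{v-2e}$;
- (ii) $\hom(H,G)\ge\lambda(G)^{2e-v}M(G)^{v-e}$;
- (iii) $\hom(H,G)\ge\lambda(G)^e\,|G|^{v-e}$.

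A bipartite graph satisfying (i) is called *Sidorenko*, after [9].

**Theorem 2** ([1, Theorems 1.5 and 1.6]). *Fix $t\ge2$. If $G$ has $m$ edges and $\lambda(G)>\lambda(S_{t-1,m})$, then*
$$
\#K_{t,t}(G)\ge\Big(\frac{2^{-(t-1)^2}}{(t!)^2}-o(1)\Big)m^t
\quad\text{and}\quad
\#C_{2t}(G)\ge\Big(\frac{(t-1)!}{2t^t}-o(1)\Big)m^t .
$$
*Both constants are best possible.*

In [1], Theorem 1 is proved by constructing exactly regular subgraphs of tensor powers, using entropy and Stirling's formula. Li [3] uses such subgraphs to extend it to walk counts. The simplest previous proof that I know is Zhao's [2], which also covers classes of graphons. It replaces regular subgraphs by typical sets, obtained from Chebyshev's inequality.

Most of the work in [1] goes into Theorem 2, of which I know no other proof. That proof occupies Sections 3–5 of [1]. It uses iterated edge deletion, an increment estimate for $\lambda(S_{k,m})$, a three-part decomposition by dyadic levels, spectral cut inequalities, and a singular-vector analysis of an incidence matrix. It also quotes two theorems of Li, Liu and Zhang:

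- the case $t=2$ [4];
- for large $m$, the graph $S_{t-1,m}$ uniquely maximizes $\lambda$ among $K_{t,t}$-free graphs with $m$ edges [5].

### What is new

The main contribution is a proof of Theorem 2 that uses none of these ingredients. It has two cases.

- If all Perron entries are small, we delete the vertices of large degree in one step and apply Theorem 1.
- If some entry is large, a short inequality (Lemma 5) splits the vertices into two classes. Summing the eigenvalue equations then gives a single formula, (5). This formula both finds a complete bipartite subgraph containing almost all edges and identifies the exact threshold $\lambda(S_{t-1,m})$.

The argument treats $K_{t,t}$ and $C_{2t}$ together and proves a stronger statement.

**Theorem 3.** *Let $t\ge2$. Let $H$ be a Sidorenko graph with $2t$ vertices, $e\ge2t$ edges and a perfect matching, and put*
$$
c_H=\min\{2^{2t-e},\ 2\,t!/t^t\}.
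$$
*If $G$ has $m$ edges, $\lambda(G)\ge\lambda(S_{t-1,m})$, and $G$ is not $S_{t-1,m}$, then*
$$
\operatorname{inj}(H,G)\ge\big(c_H-O_H(m^{-1/10})\big)m^t .
$$
*If $H$ is connected and regular, then $c_H$ is best possible, even under the hypothesis $\lambda(G)>\lambda(S_{t-1,m})$.*

Both theorems quoted above from [4, 5] are immediate consequences of Theorem 3.

We also prove Theorem 1. Here we keep the tensor-power strategy of [1, 2], but one application of the pigeonhole principle replaces the entropy and concentration arguments. Throughout, we assume only textbook facts, such as the Rayleigh principle and the bounds $M(G)/|G|\le\lambda(G)\le\sqrt{M(G)}$.

### Credit for ideas

Splitting into cases by the largest Perron entry follows [1]. The first inequality in the proof of Lemma 5 is also the starting point of a delocalization lemma in [6]. A reduction to small maximum degree was used for $C_4$ in [4]. The quantity $D$ in Section 4 is the "defect" in the work of Liu, Lou and Sun on odd cycles [7], where it arises from a stability theorem and a resolvent expansion.

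In Section 2, the observation that large average degree suffices is from [2]. Comparing $\lambda$ with the edge count between two vertex sets is standard (see [8]), as is multiplying a bipartite graph by its transpose (see [2]).

## 2. Proof of Theorem 1

Write $n=|G|$, $M=M(G)$ and $\lambda=\lambda(G)$. Since $\lambda\ge M/n$ and $e\ge v$,
$$
\lambda^{2e-v}M^{v-e}\ge\lambda^en^{v-e}\ge M^en^{v-2e}.
$$
Thus (ii) implies (iii), and (iii) implies (i).

Assume (i), and put $\Phi(F)=\hom(H,F)\,M(F)^{e-v}$. Statement (i) says that $\Phi(F)\ge(M(F)/|F|)^{2e-v}$. We must show that $\Phi(G)\ge\lambda^{2e-v}$.

Since $e\ge v$, the parameter $\Phi$ does not increase on passing to a subgraph. It is also multiplicative under the tensor product, in which two tuples are adjacent when they are adjacent in every coordinate.

Let $x$ be a Perron vector of $G$, and let $\Gamma=G^{\otimes j}$. Then $y=x^{\otimes j}$ is a unit eigenvector of $\Gamma$ with eigenvalue $\lambda^j$. Its value at a tuple depends only on how often each vertex occurs in the tuple, so it takes at most $N=(j+1)^n$ values.

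We have $\lambda^j=\sum y_uy_w$, summed over ordered adjacent pairs $(u,w)$ of $\Gamma$. By pigeonhole there are level sets $S=\{u:y_u=a\}$ and $T=\{w:y_w=b\}$, possibly equal, such that the number $P$ of adjacent pairs in $S\times T$ satisfies $abP\ge\lambda^j/N^2$. Since $a^2|S|\le1$ and $b^2|T|\le1$,
$$
\frac{P^2}{|S||T|}\ge\frac{\lambda^{2j}}{N^4}.
$$

Let $F$ be the subgraph of $\Gamma\otimes\Gamma$ induced on $(S\times T)\cup(T\times S)$. If $(u,w)$ and $(u',w')$ are among the $P$ adjacent pairs, then $(u,w')$ is adjacent to $(w,u')$ in $F$. Hence $M(F)\ge P^2$, while $|F|\le2|S||T|$. Therefore
$$
\Phi(G)^{2j}\ge\Phi(F)\ge\Big(\frac{\lambda^{2j}}{2(j+1)^{4n}}\Big)^{2e-v}.
$$
Take $2j$-th roots and let $j\to\infty$. ∎

## 3. When all Perron entries are small

From now on, $G$ has $m\ge1$ edges, spectral radius $\lambda$ and a Perron vector $x$ with largest entry $\alpha$. We write $N(u)$ and $d(u)$ for the neighbourhood and the degree of a vertex $u$.

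**Proposition 4.** *Let $H$ be as in Theorem 3. If $\lambda\ge\sqrt m$ and $\alpha\le\varepsilon<1/4$, then*
$$
\operatorname{inj}(H,G)\ge\big(2^{2t-e}-O_H(\varepsilon)\big)m^t .
$$

*Proof.* Let $L$ be the set of vertices of degree greater than $\varepsilon m$, and let $G'=G-L$. Since $|L|\le2/\varepsilon$, we have $\sum_{u\in L}x_u^2\le2\varepsilon$. Using the restriction of $x$ as a test vector gives
$$
\lambda(G')\ge\lambda-2\sum_{u\in L}x_u(Ax)_u
=\lambda\Big(1-2\sum_{u\in L}x_u^2\Big)\ge(1-4\varepsilon)\sqrt m .
$$
By Theorem 1(ii), together with $M(G')\le2m$ and $e\ge2t$,
$$
\hom(H,G')\ge\big((1-4\varepsilon)\sqrt m\big)^{2e-2t}(2m)^{2t-e}
=\big(2^{2t-e}-O_H(\varepsilon)\big)m^t .
$$

Fix a perfect matching of $H$, and consider the homomorphisms to $G'$ that identify two given vertices $a\ne a'$. If there are any, then $a$ and $a'$ lie in different matching edges. There are at most $(2m)^{t-1}$ ways to map the matching edges that avoid $a'$. This fixes the image of $a'$ and leaves at most $\varepsilon m$ choices for its partner. So at most $\binom{2t}2 2^{t-1}\varepsilon m^t$ homomorphisms are not injective. ∎

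## 4. When some Perron entry is large

**Lemma 5.** *If $\lambda\ge\sqrt m$, then the vector $z=x/\alpha$ satisfies*
$$
z_w^2(1-z_w)\le\frac1{\alpha^4\lambda}\qquad\text{for every vertex }w .
$$

*Proof.* The eigenvalue equation at a vertex where $z$ equals $1$ gives $\sum_uz_u\ge\lambda$. Hence $\sum_ud(u)z_u=\lambda\sum_uz_u\ge\lambda^2\ge m$, and so
$$
\sum_{uw\in E(G)}(1-z_u)(1-z_w)
=m-\sum_ud(u)z_u+\frac{\lambda}{2\alpha^2}\le\frac{\lambda}{2\alpha^2}.
$$
All terms on the left are nonnegative. Keeping only the edges at a given vertex $w$, we get
$$
(1-z_w)\big(d(w)-\lambda z_w\big)\le\frac{\lambda}{2\alpha^2}.
$$
Since $z_w(1-z_w)\le1/4$ and $\alpha\le1$, it follows that $(1-z_w)\,d(w)\le\lambda/\alpha^2$. Finally, Cauchy–Schwarz applied to $\lambda x_w=\sum_{u\in N(w)}x_u$ gives $d(w)\ge\lambda^2\alpha^2z_w^2$. ∎

Fix $k\ge1$. To handle the remainder $s$ in the definition of $S_{k,m}$, let $f:\mathbb Z\to\mathbb Z$ be the $k$-periodic function with $f(a)=a(k-a)$ for $0\le a\le k$. For $0\le a,a'<k$, the difference $f(a)+f(a')-f(a+a')$ equals $2aa'$ if $a+a'\le k$, and $2(k-a)(k-a')$ otherwise. Thus, for all integers $a,a'$,
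$$
f(a+a')\le f(a)+f(a'),\quad\text{with equality only if }k\mid a\text{ or }k\mid a'. \tag{1}
$$

**Lemma 6.** *The number $\mu=\lambda(S_{k,m})$ satisfies*
$$
m-\binom k2-\frac{f(s)}k\ \le\ \mu^2-(k-1)\mu\ \le\ m+k. \tag{2}
$$
*In particular, $\mu=\sqrt m+\frac{k-1}2+o(1)$, and $\mu\ge\sqrt m$ for large $m$.*

*Proof.* Take the test vector equal to $1$ on the clique and to $d(w)/\mu$ at each other vertex $w$. With $Q=qk^2+s^2$, the Rayleigh principle gives
$$
k(k-1)+2Q/\mu\le\mu\,(k+Q/\mu^2).
$$
So $\mu^2-(k-1)\mu\ge Q/k$, which is the lower bound.

The graph $S_{k,m}$ lies in the join of $K_k$ with $q+1$ independent vertices. The spectral radius $\nu$ of this join satisfies $\nu^2-(k-1)\nu=k(q+1)\le m+k$. Since $k-1\le\mu\le\nu$, the upper bound follows.

Solving the quadratic gives the asymptotic formula, and hence $\mu\ge\sqrt m$ for $k\ge2$ and large $m$. For $k=1$, the lower bound in (2) is $\mu^2\ge m$. ∎

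**Proposition 7.** *Fix $k\ge1$, let $m$ be sufficiently large, and put $\varepsilon=m^{-1/10}$. Suppose that $\lambda\ge\lambda(S_{k,m})$ and $\alpha\ge\varepsilon$. Then either $G$ is $S_{k,m}$, or $G$ contains $K_{r,p}$ with*
$$
k<r\le4m^{1/5}\qquad\text{and}\qquad rp\ge(1-O(\varepsilon))m .
$$

*Proof.* Let $z=x/\alpha$, and put
$$
R=\{u:z_u>1/2\},\qquad W=V(G)\setminus R,\qquad r=|R|.
$$
Since $x$ is a unit vector, $1\le r\le4/\alpha^2\le4m^{1/5}$.

By Lemma 6 we have $\lambda\ge\sqrt m$, so Lemma 5 gives $z_u^2(1-z_u)\le\varepsilon$ for every $u$. Hence $z_u\ge1-4\varepsilon$ on $R$, and $z_w\le\sqrt{2\varepsilon}$ on $W$. Rescale $z$ to an eigenvector $y$ with $\sum_{u\in R}y_u=1$. Then
$$
y_u=\frac{1+o(1)}r\quad(u\in R),\qquad\quad y_w=\frac{o(1)}r\quad(w\in W). \tag{3}
$$
Every $o(1)$ in this proof is $O(\sqrt\varepsilon)$, uniformly in $G$ and in the vertex.

Let $c(u)=|N(u)\cap R|$. Let $e(R)$ and $b$ be the numbers of edges inside $R$ and inside $W$, respectively. Define
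$$
h=\sum_{u\in R}c(u)y_u,\qquad\quad D=rb+\sum_{w\in W}c(w)\big(r-c(w)\big).
$$
Note that $h\le r-1$, and that $D$ is a sum of nonnegative integers.

Summing the eigenvalue equations over $R$ gives
$$
\lambda-h=\sum_{w\in W}c(w)y_w. \tag{4}
$$
By (3), the eigenvalue equation at $w\in W$ reads
$$
\lambda y_w=1-\sum_{u\in R\setminus N(w)}y_u+\sum_{u\in W\cap N(w)}y_u
=1-(1+o(1))\frac{r-c(w)}r+o(1)\frac{|W\cap N(w)|}r .
$$
Multiply this by $c(w)$ and sum over $w\in W$. By (4), the left side sums to $\lambda^2-h\lambda$. On the right, the first term contributes $\sum_{w\in W}c(w)=m-e(R)-b$. The last term contributes $o(1)\,b$, because $c(w)\le r$. Therefore
$$
\boxed{\ \lambda^2-h\lambda=m-e(R)-(1+o(1))\,\frac Dr\ } \tag{5}
$$

**Case 1: $r>k$.** Since $m\le\lambda^2\le2m$ and $h<r$, formula (5) gives $D=O(r^2\sqrt m)=O(\varepsilon m)$.

Let $p$ be the number of vertices of $W$ adjacent to all of $R$, so that $G$ contains $K_{r,p}$. Every other $w\in W$ satisfies $c(w)\le c(w)(r-c(w))$. Hence
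$$
m=e(R)+b+\sum_{w\in W}c(w)\le r^2+D+rp=rp+O(\varepsilon m),
$$
as required.

**Case 2: $r\le k$.** Since $\lambda\ge\mu\ge k-1$, the lower bound in (2) also holds with $\lambda$ in place of $\mu$. Subtracting it from (5) gives
$$
(k-1-h)\lambda+(1+o(1))\frac Dr\le\binom k2-e(R)+\frac{f(s)}k. \tag{6}
$$
The right side is bounded in terms of $k$. On the left,
$$
k-1-h=\sum_{u\in R}\big(k-1-c(u)\big)y_u ,
$$
where $c(u)\le r-1\le k-1$ and $y_u\ge1/(2k)$ for every $u\in R$. As $\lambda$ is large, we must have $c(u)=k-1$ for every $u\in R$. So $R$ is a $k$-clique.

Now (6) reads $(1+o(1))D\le f(s)$. Since $D$ and $f(s)$ are integers and $f(s)\le k^2$, we get $D\le f(s)$.

On the other hand, $b+\sum_{w\in W}c(w)=m-\binom k2\equiv s\pmod k$. Using (1) and $f(1)=k-1$, we obtain
$$
f(s)\le b\,f(1)+\sum_{w\in W}f(c(w))=D-b\le f(s)-b .
$$
Thus $b=0$ and equality holds throughout. By the equality condition in (1), at most one $w\in W$ has $c(w)\notin\{0,k\}$. So $W$ is independent, and each of its vertices, with at most one exception, is joined to all or none of the clique $R$. That is, $G$ is $S_{k,m}$. ∎

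## 5. Proofs of Theorems 3 and 2

### The lower bound in Theorem 3

We may assume that $m$ is large. Put $k=t-1$ and $\varepsilon=m^{-1/10}$. By Lemma 6, $\lambda\ge\sqrt m$. If $\alpha\le\varepsilon$, Proposition 4 gives the bound.

Otherwise, Proposition 7 gives $K_{r,p}\subseteq G$ with $r\ge t$, $rp\ge(1-O(\varepsilon))m$ and $p=\Omega(m^{4/5})$. Since $H$ is bipartite and has a perfect matching, it has a bipartition into two sets of size $t$. Either set can be mapped into the side of size $r$, so
$$
\operatorname{inj}(H,G)\ge2(rp)^t\prod_{i=0}^{t-1}\Big(1-\frac ir\Big)\Big(1-\frac ip\Big)
\ge\Big(\frac{2\,t!}{t^t}-O_t(\varepsilon)\Big)m^t .
$$
The last step uses $1-i/r\ge1-i/t$. ∎

### Sharpness in Theorem 3

We use the two constructions of [1].

First let $n=\lfloor2\sqrt m\rfloor-t$. Every graph with $n$ vertices and $m$ edges has spectral radius at least $2m/n\ge\sqrt m+t/2$. By Lemma 6, this exceeds $\lambda(S_{t-1,m})$ for large $m$. For a uniformly random such graph $G$,
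$$
\mathbb E\operatorname{inj}(H,G)\le n^{2t}\Big(m\Big/\binom n2\Big)^e=\big(2^{2t-e}+o(1)\big)m^t ,
$$
so some such graph satisfies the same upper bound.

Next, $\lambda(S_{t,m})>\lambda(S_{t-1,m})$ for large $m$, again by Lemma 6. Let $H$ be connected and regular, and consider an injective homomorphism from $H$ to $S_{t,m}$. The vertices sent outside the clique form an independent set $I$ with $|I|\ge t$. By regularity, $|I|=t$ and $I$ meets every edge of $H$. So $I$ is one of the two classes of the unique bipartition of $H$. Hence
$$
\operatorname{inj}(H,S_{t,m})\le2\,t!\,(m/t+1)^t=\Big(\frac{2\,t!}{t^t}+o(1)\Big)m^t .
$$
One of the two constructions therefore attains $c_H$ asymptotically. ∎

### Proof of Theorem 2

The graphs $C_{2t}$ and $K_{t,t}$ are connected and regular. Each has $2t$ vertices, at least $2t$ edges and a perfect matching. It is classical that both are Sidorenko, and we recall why.

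With $n=|G|$ and $M=M(G)$,
$$
\hom(C_{2t},G)=\operatorname{tr}A^{2t}\ge\lambda^{2t}\ge(M/n)^{2t}.
$$
For $J\in V(G)^t$, let $d(J)$ be the number of common neighbours of the entries of $J$. Then $\sum_Jd(J)=\sum_ud(u)^t$, and two applications of convexity give
$$
\hom(K_{t,t},G)=\sum_Jd(J)^t\ge n^{t-t^2}\Big(\sum_ud(u)^t\Big)^t\ge n^{2t-2t^2}M^{t^2}.
$$

So Theorem 3, including sharpness, applies to both graphs. To identify the constants, note that
$$
2^{-t(t-2)}\le\frac{2\,t!}{t^t}\le1\qquad(t\ge2).
$$
Indeed, all three terms equal $1$ at $t=2$. Passing from $t$ to $t+1$ multiplies the first by $2^{1-2t}\le1/8$, and the second by $(1+1/t)^{-t}\in(1/3,1)$.

Thus $c_{K_{t,t}}=2^{-t(t-2)}$ and $c_{C_{2t}}=2\,t!/t^t$. Dividing by $|\operatorname{Aut}K_{t,t}|=2(t!)^2$ and $|\operatorname{Aut}C_{2t}|=4t$ gives the constants of Theorem 2. ∎
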